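\documentclass{amsart}
\usepackage{amssymb}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=450pt,heightrounded]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\hOm}{\widehat{\Omega}}
\newcommand{\hd}{\hat d}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\AT}{A^{\intercal}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Lip}{Lip}
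\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}
\numberwithin{equation}{section}

\begin{document}
\title{Complete gradient curves characterize $p$-harmonic functions on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a complete doubling space with a Poincar\'e inequality, Eriksson-Bique and Sarsa attached to a $p$-harmonic function and a relatively compact subdomain a dual measure that lives on gradient curves. We show that such a measure exists in every complete metric measure space, that it can be built on the whole domain at once, and that its existence is equivalent to $p$-harmonicity. Namely, a function $u$ on an arbitrary open set is $p$-harmonic if and only if $g_u^{p-1}\mu$ is a superposition of gradient curves of $u$ that leave the set at both ends. No doubling, Poincar\'e inequality, continuity, boundedness or finiteness of the total energy is assumed. We prove the corresponding result for functions of least gradient, and exact duality with a dual maximizer for all boundary data of finite energy and all $1\le p<\infty$. Completeness cannot be dropped: we construct a noncomplete doubling Poincar\'e space with a $p$-harmonic function that has $g_u=1$ and no gradient curve at all.
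\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Outline}
The $p$-Laplace equation says that the vector field $|\nabla u|^{p-2}\nabla u$ has no sources or sinks. On a metric measure space one can try to replace this field by the family of its flow lines. Eriksson-Bique and Sarsa \cite{EBS} constructed such families on relatively compact subdomains of doubling Poincar\'e spaces. The purpose of this paper is to determine when they exist and what they say about $u$. The answer is that completeness of the space suffices, and that a family of flow lines is an exact substitute for the equation. This remains true at the endpoint $p=1$.

\subsection{Gradient curves}
Let $X=(X,d,\mu)$ be a metric measure space, with $0<\mu(B)<\infty$ for all balls $B$, and let $1<p<\infty$. Write $g_u$ for the minimal $p$-weak upper gradient of $u$. We call $u$ \emph{$p$-harmonic} in an open set if it minimizes $\int g_u^p\,d\mu$ among its perturbations with support well inside that set (Definition \ref{def:min}). We do not require continuity. A curve $\gamma$ is a \emph{gradient curve} of $u$ if $u\circ\gamma$ is locally absolutely continuous and
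\[
(u\circ\gamma)'(t)=g_u(\gamma(t))\,|\gamma'|(t)\quad\text{for a.e. }t .
\]
Thus our gradient curves are oriented so that $u$ increases. Following the notation of \cite{EBS}, the \emph{barycenter} of a measure $\eta$ on curves is the measure
\[
(\AT\eta)(E):=\int\!\!\int_\gamma\one_E\,ds\,d\eta(\gamma).
\]

The main result of \cite{EBS}, Theorem 1.1 there, assumes that $X$ is complete and doubling and supports a $p$-Poincar\'e inequality. It also assumes that $u$ is continuous and $p$-harmonic in a neighborhood of the closure of a bounded domain $\Om$, that $\mu(\partial\Om)=0$, and that $u$ is nonconstant in $\Om$. It produces a measure on gradient curves in $\overline\Om$ with endpoints on $\partial\Om$, whose barycenter is a multiple of $g_u^{p-1}\mu$. The authors point out that the Poincar\'e inequality serves only to provide a continuous solution, and they leave the case of unbounded domains open.

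To state our result, call a locally Lipschitz curve $\gamma\colon(0,1)\to\Om$ with a.e.\ positive speed \emph{complete} if, at both ends, it eventually leaves every bounded set that has positive distance from $X\setminus\Om$. Its length may be infinite. Let $\Gamma(\Om)$ be the set of complete curves, and let $[u]_\gamma$ be the limit of $u\circ\gamma$ at $1$ minus its limit at $0$.

\begin{theorem}\label{thm:main}
Let $X$ be a complete metric measure space, $\Om\subset X$ open, $1<p<\infty$ and $u\in N^{1,p}_\loc(\Om)$. Then $u$ is $p$-harmonic in $\Om$ if and only if there is a Borel measure $\eta$ on $\Gamma(\Om)$ such that
\begin{enumerate}
\item $\eta$-a.e.\ curve is a gradient curve of $u$, and
\item $\AT\eta=g_u^{p-1}\mu$ on $\Om$.
\end{enumerate}
In this case $\eta$ is $\sigma$-finite, $u$ is strictly increasing along $\eta$-a.e.\ curve, and
\[
\int_\Om g_u^p\,d\mu=\int_{\Gamma(\Om)}[u]_\gamma\,d\eta\in[0,\infty].
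\]
Moreover, $\mu$-a.e.\ point of $\{g_u>0\}$ lies on a complete gradient curve of $u$.
\end{theorem}

The next statement contains \cite[Theorem 1.1]{EBS}. It shows in addition that the curves are arcs which touch the boundary only at their endpoints.

\begin{corollary}\label{cor:bounded}
Let $X$ be complete, $\Om$ bounded and open, and $1<p<\infty$. Let $u\in N^{1,p}(\overline\Om)$ be $p$-harmonic in $\Om$, with $I:=\|g_u\|_{L^p(\Om)}>0$. Put $\eta^*:=I^{1-p}\eta$, with $\eta$ from Theorem \ref{thm:main}. Then $\eta^*$-a.e.\ curve extends to a rectifiable arc $\gamma\colon[0,1]\to\overline\Om$ with $\gamma^{-1}(\partial\Om)=\{0,1\}$ and $u(\gamma(1))-u(\gamma(0))=\int_\gamma g_u\,ds$. Furthermore,
\[
\int\big(u(\gamma(1))-u(\gamma(0))\big)\,d\eta^*=I
\qquad\text{and}\qquad
\AT\eta^*=\one_\Om\,(g_u/I)^{p-1}\mu .
\]
\end{corollary}

For $p=1$ the minimizers are $BV$ functions, and they may jump. The curves then form a maximal flow under the capacity constraint $\mu$. Below, $D(u\circ\gamma)$ is the distributional derivative of $u\circ\gamma$.

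\begin{theorem}\label{thm:bv}
Let $X$ be a complete metric measure space, $\Om\subset X$ open and $u\in BV_\loc(\Om)$. Then $u$ has least gradient in $\Om$ if and only if there is a Borel measure $\eta$ on $\Gamma(\Om)$ such that
\[
\AT\eta\le\mu,\qquad D(u\circ\gamma)\ge0\ \text{ for $\eta$-a.e. }\gamma,
\qquad |Du|=\int\gamma_\#D(u\circ\gamma)\,d\eta .
\]
\end{theorem}

\begin{example}
Let $X=\R^2$ be Euclidean. For $u(x)=\log|x|$ on $\Om=\R^2\setminus\{0\}$ and $p=2$, let $\eta$ be the angular measure on the rays from the origin. Its barycenter is $dr\,d\theta=|x|^{-1}dx$. For the indicator function of $\{x_1>0\}$ on $\Om=\R^2$ and $p=1$, let $\eta$ be Lebesgue measure on the horizontal lines. In both cases the total energy is infinite and no curve joins two boundary points.
\end{example}

A single measure on the whole domain gives access to global questions. As an illustration, we prove in Corollary \ref{cor:gross} that on a $p$-parabolic space an entire $p$-harmonic function maps almost every one of its gradient curves onto $\R$. This is a nonlinear metric relative of the star theorem of Gross, for which see \cite{Oh}.

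Besides \cite{EBS}, the following works are closest to ours.
\begin{itemize}
\item Ambrosio, Ikonen, Lu\v ci\'c and Pasqualetto \cite{AILP} work in general complete spaces. They identify measure-valued $p$-Laplacians with divergences of gradients, and they relate $q$-integrable derivations whose divergence is a finite measure to plans. They apply this to condenser potentials when $\mu$ is finite. In our situation the flux of $u$ through the boundary need not be finite, as an example in \cite[Section 6]{EBS} shows, and $u$ need not extend beyond $\Om$. For an earlier PDE description of minimizers, see Gigli and Mondino \cite{GM}.
\item Paolini and Stepanov \cite{PS1,PS2} extended Smirnov's decomposition of normal $1$-currents \cite{Sm} to metric spaces. Their theorem on cycles is the one deep result that we use.
\item Ambrosio, Renzi and Vitillaro \cite{ARV} decomposed currents of locally finite mass into curves. From them we take the idea of making the mass finite by a conformal change of metric. Their theorem concerns currents on the whole space, and it does not assert that the curves representing a cycle are complete.
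\item Calibrating a minimizer by means of the Hahn--Banach theorem is classical; see Federer \cite{Fe}, and \cite{St,Ba} for continuous max-flow min-cut theorems. G\'orny and Maz\'on \cite{GoM} describe functions of least gradient by vector fields on regular bounded domains of doubling Poincar\'e spaces.
\end{itemize}

\subsection{Dual problem}
The measure in \cite{EBS} comes from the duality between modulus and plans of Ambrosio, Di Marino and Savar\'e \cite{ADS}, applied to the Dirichlet problem. We obtain this duality for all boundary data of finite energy, whether or not the Dirichlet problem has a solution.

Let $\W^p(\Om)$ stand for $N^{1,p}_\loc(\Om)$ if $p>1$ and for $BV_\loc(\Om)$ if $p=1$. Let $\W^p_c(\Om)$ consist of its elements with support well inside $\Om$. The energy measure of $f$ is $e_f:=g_f^p\mu$ if $p>1$ and $e_f:=|Df|$ if $p=1$. With $q$ the conjugate exponent of $p$, let $\B(\Om)$ be the set of Borel measures $\eta$ on $\Gamma(\Om)$ such that $\AT\eta=h\mu$ with $\|h\|_{L^q(\Om)}\le1$.

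\begin{theorem}\label{thm:duality}
Let $X$ be a complete metric measure space, $\Om\subset X$ open and $1\le p<\infty$. If $f\in\W^p(\Om)$ and $e_f(\Om)<\infty$, then
\begin{equation}\label{eq:duality}
\inf_{\varphi\in\W^p_c(\Om)}e_{f+\varphi}(\Om)^{1/p}
=\max_{\eta\in\B(\Om)}\int_{\Gamma(\Om)}[f]_\gamma\,d\eta .
\end{equation}
\end{theorem}

The range of exponents cannot be enlarged, since \eqref{eq:duality} fails for $p=\infty$ (Example \ref{ex:infty}).

We describe the method for a $p$-harmonic function $u$. Take Lipschitz functions $\chi,\varphi$ supported well inside $\Om$, with $0\le\chi\le1$. Comparing $u$ with $(1-\chi)u-\varphi$ gives
\[
\int_\Om\chi\,g_u^p\,d\mu\le\int_\Om|u\,d\chi+d\varphi|\,g_u^{p-1}\,d\mu .
\]
In the form $u\,d\chi+d\varphi$ only Lipschitz functions are differentiated, and $u$ is just a measurable coefficient. This is why neither continuity of $u$ nor density of Lipschitz functions is needed. The Hahn--Banach theorem turns the inequality into a divergence-free functional on forms. When the boundary and infinity are collapsed to one point $*$, this functional becomes a cycle of finite mass, and hence a stationary measure on curves defined for all times. We cut these curves at their visits to $*$. The pieces are complete, so no compactness or exhaustion argument for measures on curves is required.

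\subsection{Completeness}
Completeness is the only hypothesis on $X$ in the results above. It cannot be traded for the two hypotheses that we have removed.

\begin{theorem}\label{thm:counter}
There is a $\sigma$-compact set $X\subset\R^2$ of full Lebesgue measure with the following properties. With the Euclidean metric and Lebesgue measure, $X$ is doubling and supports a $1$-Poincar\'e inequality. For every $1<p<\infty$ the function $u(x)=x_1$ is $p$-harmonic in $X$ and $g_u=1$. No nonconstant curve in $X$ is a gradient curve of $u$.
\end{theorem}

\subsection{Structure of paper}
Section \ref{sec:prelim} fixes the definitions and proves two elementary estimates. Section \ref{sec:flow} contains the construction of measures on complete curves. We apply it to prove Theorem \ref{thm:duality} in Section \ref{sec:duality}, and Theorems \ref{thm:main} and \ref{thm:bv} in Section \ref{sec:gradient}. Section \ref{sec:counter} proves Theorem \ref{thm:counter} and does not use the other results.

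\section{Preliminaries}\label{sec:prelim}

Except in Section \ref{sec:counter}, $(X,d)$ is a complete metric space and $\mu$ is a Borel measure that is positive and finite on balls. In particular $X$ is separable. We fix a nonempty open set $\Om\subset X$ and conjugate exponents $1\le p<\infty$ and $1<q\le\infty$.

\subsection{Notation}
For an open set $U$ we write $V\Subset U$ if $V$ is bounded and $\dist(V,X\setminus U)>0$, where the distance to the empty set is $\infty$. In a proper space this is relative compactness in $U$. For function spaces on $\Om$, the subscript $\loc$ refers to all open sets $V\Subset\Om$. Fix $x_0\in X$ and put
\[
\psi(x):=\min\{\dist(x,X\setminus\Om),\,(1+d(x,x_0))^{-1}\}.
\]
Then $\psi$ is $1$-Lipschitz, $\Om=\{\psi>0\}$, and $V\Subset\Om$ if and only if $\inf_V\psi>0$. Let $\Lip_c(\Om)$ be the space of Lipschitz functions on $X$ with support $\Subset\Om$, and set
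\[
\K:=\{\chi\in\Lip_c(\Om):0\le\chi\le1\},\qquad V_k:=\{\psi>1/k\},\qquad \chi_k:=\min\{1,(2k\psi-1)_+\}.
\]
The functions $\chi_k\in\K$ equal $1$ on $V_k$ and increase to $\one_\Om$.

The slope of a function $b$ is $\lip b(x):=\limsup_{y\to x}|b(y)-b(x)|/d(x,y)$, and it is $0$ at isolated points. A \emph{form} is a map $\omega\colon\Om\to\Lip(X)$ of the type $\omega_x=\sum_{i=1}^n a_i(x)b_i$, where $a_i\colon\Om\to\R$ are Borel and $b_i\in\Lip(X)$. We write $\omega=\sum_i a_i\,db_i$ and define
\[
|\omega|(x):=\lip(\omega_x)(x).
\]
This function is Borel, because $\lip(\sum_i c_ib_i)(x)$ is Borel in $x$ and continuous in $c\in\R^n$. Forms make up a vector space, and $\omega\mapsto|\omega|(x)$ is a seminorm on it. For bounded Lipschitz functions $a,b$ we have
\begin{equation}\label{eq:leibniz}
|d(ab)-a\,db-b\,da|=0,
\end{equation}
since $(a-a(x))(b-b(x))$ has zero slope at $x$.

\subsection{Paths and complete curves}
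Let $\hOm:=\Om\cup\{*\}$, where $\Om$ is an open subspace and the sets $\{*\}\cup\{x\in\Om:\psi(x)<t\}$, $t>0$, form a neighborhood base at $*$. This space is Polish by Lemma \ref{lem:metric} below. A \emph{path} is a continuous map $\gamma$ from an open interval into $\hOm$ which, on the open set $O_\gamma:=\gamma^{-1}(\Om)$, is locally Lipschitz and has metric speed $|\gamma'|>0$ a.e. Thus $\Gamma(\Om)$ consists of the paths on $(0,1)$ with $O_\gamma=(0,1)$ that tend to $*$ at both ends. Spaces of paths carry the Borel $\sigma$-algebra of the compact-open topology.

We put $\int_\gamma\rho\,ds:=\int_{O_\gamma}\rho(\gamma)|\gamma'|\,dt$, which defines the barycenter $\AT\Pi$ of any measure $\Pi$ on paths. If $\eta$ is a measure on $\Gamma(\Om)$ and $\AT\eta(V_k)<\infty$ for all $k$, then $\eta$ is $\sigma$-finite. Indeed, the sets $\{\gamma:\int_\gamma\one_{V_k}ds>1/k\}$ have finite measure and cover $\Gamma(\Om)$.

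If $f\circ\gamma\in BV_\loc(O_\gamma)$, its derivative $D(f\circ\gamma)$ is a measure on $O_\gamma$, with positive and negative parts $D^\pm(f\circ\gamma)$. For Borel $f$ these depend measurably on $\gamma$, because their values on open sets are suprema over countably many test functions. For $\gamma\in\Gamma(\Om)$ we have $[f]_\gamma=D(f\circ\gamma)((0,1))$ whenever the right side makes sense, the limits at the ends being essential limits.

If $\AT\Pi\ll\mu$, then changing $f$ on a $\mu$-null set changes $f\circ\gamma$ only on a null set of times, for $\Pi$-a.e.\ $\gamma$. We may therefore use a real-valued Borel version of $f$ wherever $f$ occurs as an integrand or as the coefficient of a form.

\subsection{Newtonian functions, $BV$ functions and minimizers}
For $p>1$ we use the Newtonian space $N^{1,p}$, with real-valued functions and with Borel minimal $p$-weak upper gradients; see \cite[Chapters 1 and 2]{BB} or \cite{HKST}. We need the following standard facts.
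\begin{itemize}
\item A family of rectifiable curves has zero $p$-modulus if and only if some Borel function $0\le\rho\in L^p$ has infinite integral over each of its curves.
\item Along $p$-a.e.\ rectifiable curve, $f\circ\gamma$ is absolutely continuous and $|(f\circ\gamma)'|\le g_f(\gamma)|\gamma'|$ a.e. Up to null sets, $g_f$ is the smallest $L^p$ function with this property.
\item The function $g_f$ is unchanged by restriction to an open subset.
\end{itemize}

For $p=1$, an open set $V\Subset\Om$ and $f\in L^1(V)$, let
\[
|Df|(V):=\inf\Big\{\liminf_{n\to\infty}\int_V\lip f_n\,d\mu\Big\}.
\]
The infimum is over all sequences with $f_n\to f$ in $L^1(V)$ and each $f_n$ Lipschitz near every point of $V$. We write $f\in BV_\loc(\Om)$ if $f\in L^1_\loc(\Om)$ and all these numbers are finite. Then $|Df|$ extends to a Borel measure on $\Om$; see \cite{Mi} and \cite[Section 5]{AD}.

For an open set $V\subset\Om$, let $\W^p_c(V)$ consist of those $\varphi\in\W^p(\Om)$ that vanish outside some set $\Subset V$.

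\begin{definition}\label{def:min}
A function $u\in\W^p(\Om)$ is \emph{$p$-harmonic} (if $p>1$), or has \emph{least gradient} (if $p=1$), if
\[
e_u(V)\le e_{u+\varphi}(V)\quad\text{for all open }V\Subset\Om\text{ and all }\varphi\in\W^p_c(V).
\]
\end{definition}

Suppose that $X$ is doubling and supports a $p$-Poincar\'e inequality with $p>1$. Then it suffices to test with $\varphi\in\Lip_c(\Om)$, and minimizers have continuous representatives \cite[Chapters 7 and 8]{BB}. So in that setting we recover the definition used in \cite{EBS}.

\subsection{Two estimates}
The following notation lets us treat all exponents together. If $p>1$, a \emph{weight} is a measure $m=h\mu$ on $\Om$ with $0\le h\in L^q_\loc(\Om)$. If $p=1$, the only weight is $m=\mu$. Given a weight and $f\in\W^p(\Om)$, put
\[
\nu_f:=g_f\,m\quad\text{if }p>1,\qquad\qquad \nu_f:=|Df|\quad\text{if }p=1 .
\]
The measures $m$, $|f|m$ and $\nu_f$ are finite on all sets $\Subset\Om$.

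\begin{lemma}\label{lem:variation}
Let $m$ be a weight, $f\in\W^p(\Om)$, and let $\Pi$ be a $\sigma$-finite measure on paths on $(0,1)$ with $\AT\Pi\le m$. Then $f\circ\gamma\in BV_\loc(O_\gamma)$ for $\Pi$-a.e.\ $\gamma$, and
\[
\int\gamma_\#|D(f\circ\gamma)|\,d\Pi\le\nu_f .
\]
If $p>1$, then for $\Pi$-a.e.\ $\gamma$ the function $f\circ\gamma$ is locally absolutely continuous on $O_\gamma$, and $|(f\circ\gamma)'|\le g_f(\gamma)|\gamma'|$ a.e.
\end{lemma}

\begin{proof}
Let $V\Subset\Om$ be open. If $p>1$, choose $\rho\in L^p(V)$ with infinite integral over every curve in $V$ that is exceptional for $f$. Since $\int\!\int_\gamma\one_V\rho\,ds\,d\Pi\le\int_V\rho\,dm<\infty$, almost no path has an exceptional compact subcurve in $V$. Taking $V=V_k$ for all $k$ proves the last claim, and the other claims follow from it.

If $p=1$, choose $f_n$ as in the definition of $|Df|(V)$, with $\sum_n\|f_n-f\|_{L^1(V)}<\infty$ and $\int_V\lip f_n\,d\mu\to|Df|(V)$. For $\Pi$-a.e.\ $\gamma$ we have $\sum_n\int_\gamma\one_V|f_n-f|\,ds<\infty$, so $f_n\circ\gamma\to f\circ\gamma$ a.e.\ on $\gamma^{-1}(V)$. By Fatou's lemma,
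\[
L(\gamma):=\liminf_{n\to\infty}\int_\gamma\one_V\lip f_n\,ds\qquad\text{satisfies}\qquad\int L\,d\Pi\le|Df|(V).
\]
If $L(\gamma)<\infty$, pass to a subsequence that realizes the lower limit. The functions $f_n\circ\gamma$ then have uniformly bounded variation and converge a.e. Hence they are uniformly bounded on each component of $\gamma^{-1}(V)$ and converge in $L^1$ there. Lower semicontinuity of the variation gives $|D(f\circ\gamma)|(\gamma^{-1}(V))\le L(\gamma)$. This proves the inequality on open sets $V\Subset\Om$, and outer regularity extends it to Borel sets.
\end{proof}

\begin{lemma}\label{lem:competitor}
Let $m$ be a weight, $f\in\W^p(\Om)$, $\chi\in\K$ and $\varphi\in\Lip_c(\Om)$. Then $v:=(1-\chi)f-\varphi$ satisfies $v-f\in\W^p_c(\Om)$, and for every open $V\Subset\Om$,
\[
\nu_v(V)\le\int_V(1-\chi)\,d\nu_f+\int_V|f\,d\chi+d\varphi|\,dm .
\]
\end{lemma}

\begin{proof}
Put $\omega:=f\,d\chi+d\varphi$. If $p>1$, then along $p$-a.e.\ curve and for a.e.\ $t$,
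\[
(v\circ\gamma)'(t)=\big(1-\chi(\gamma(t))\big)(f\circ\gamma)'(t)-\frac{d}{ds}\Big|_{s=t}\omega_{\gamma(t)}(\gamma(s)).
\]
The last term is at most $|\omega|(\gamma(t))|\gamma'|(t)$ in absolute value. Hence $g_v\le(1-\chi)g_f+|\omega|$.

If $p=1$, take $f_n\to f$ in $L^1(V)$ with $\int_V\lip f_n\,d\mu\to|Df|(V)$, and let $v_n:=(1-\chi)f_n-\varphi$. The identity
\[
v_n(y)-v_n(x)=(1-\chi(y))\big(f_n(y)-f_n(x)\big)-f_n(x)\big(\chi(y)-\chi(x)\big)-\big(\varphi(y)-\varphi(x)\big)
\]
gives $\lip v_n\le(1-\chi)\lip f_n+|\omega|+|f_n-f|\lip\chi$. Apply the definition of $|Df|$ to the open sets $V\cap\{\chi>t\}$ and integrate in $t$. Fatou's lemma yields $\liminf_n\int_V\chi\lip f_n\,d\mu\ge\int_V\chi\,d|Df|$. The claim follows because $v_n\to v$ in $L^1(V)$.
\end{proof}

\subsection{Metric cycles}
Let $Y$ be a complete separable metric space. A \emph{$1$-current of finite mass} \cite{AK} is a bilinear functional $S(a,b)$ of a bounded Lipschitz function $a$ and a Lipschitz function $b$ on $Y$, with the following properties.
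\begin{enumerate}
\item[(i)] There is a finite Borel measure $\kappa$ with $|S(a,b)|\le\Lip(b)\int|a|\,d\kappa$. The least such measure is denoted by $\|S\|$.
\item[(ii)] $S(a,b)=0$ if $b$ is constant on a neighborhood of $\{a\ne0\}$.
\item[(iii)] $S(a,b_n)\to S(a,b)$ if $b_n\to b$ pointwise and $\sup_n\Lip(b_n)<\infty$.
\end{enumerate}
It is a \emph{cycle} if $S(1,b)=0$ for all $b$.

\begin{theorem}[{Paolini--Stepanov \cite[Theorem 3.1, Corollary 4.1 and Proposition 4.2]{PS2}}]\label{thm:PS}
Let $S$ be a cycle of finite mass in $Y$. There is a finite Borel measure $Q$ on $C(\R;Y)$, concentrated on $1$-Lipschitz curves and invariant under integer translations of time, such that
\[
S(a,b)=\int\!\!\int_0^1a(\sigma)(b\circ\sigma)'\,dt\,dQ(\sigma),\qquad
\|S\|(Y)=\int\ell(\sigma|_{[0,1]})\,dQ(\sigma)=Q(C(\R;Y)).
\]
Here $\ell$ denotes length.
\end{theorem}

The last equality shows that $Q$-a.e.\ curve has unit speed. By the first formula, the measure $\int\sigma_\#(dt|_{(0,1)})\,dQ$ dominates $\|S\|$. The two measures have the same total mass, so they are equal. Now average the translates of $Q$ by $s\in[0,1]$. We obtain a finite measure $P$ on unit speed curves, invariant under \emph{all} translations of time, such that
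\begin{equation}\label{eq:stationary}
S(a,b)=\int\!\!\int_0^1a(\sigma)(b\circ\sigma)'\,dt\,dP(\sigma),\qquad
P(\{\sigma(t)\in E\})=\|S\|(E)
\end{equation}
for all $t\in\R$ and all Borel sets $E\subset Y$.

\section{From a variational inequality to complete curves}\label{sec:flow}

Fix a weight $m$ and a function $f\in\W^p(\Om)$.

Suppose that $P$ is a finite translation invariant measure on paths $\sigma\colon\R\to\hOm$. We will consider families of measures $\tau_\sigma$ on $O_\sigma$ that commute with translations of time, and we extend them by zero to $\R$. For a translation invariant Borel set $G$ of paths, write
\[
\la\tau_\sigma\ra_G:=\int_G\tau_\sigma((0,1))\,dP(\sigma),
\]
and omit $G$ if it is the set of all paths. If $\la|\tau_\sigma|\ra_G<\infty$, then $\int_G\tau_\sigma\,dP$ is a locally finite translation invariant measure on $\R$. Hence it equals $\la\tau_\sigma\ra_G\,dt$. In particular, it then makes no difference whether the endpoints of $(0,1)$ are included.

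\begin{proposition}\label{prop:flow}
Let $\lambda\colon\K\to\R$ be affine, and suppose that
\begin{equation}\label{eq:hyp}
\lambda(\chi)\le\int_\Om|f\,d\chi+d\varphi|\,dm\qquad\text{for all }\chi\in\K\text{ and }\varphi\in\Lip_c(\Om).
\end{equation}
Then there is a finite translation invariant measure $P$ on paths $\sigma\colon\R\to\hOm$ such that
\begin{enumerate}
\item $\la\one_E(\sigma)|\sigma'|\,dt\ra\le m(E)$ for all Borel sets $E\subset\Om$;
\item $f\circ\sigma\in BV_\loc(O_\sigma)$ for $P$-a.e.\ $\sigma$, and $\la\one_E(\sigma)|D(f\circ\sigma)|\ra\le\nu_f(E)$ for all Borel sets $E\subset\Om$;
\item $\lambda(\chi)\le\la\chi(\sigma)D(f\circ\sigma)\ra$ for all $\chi\in\K$.
\end{enumerate}
\end{proposition}

\subsection{Collapsing the boundary}
We first construct a metric on $\hOm$ adapted to $m$. Regard every point of $X\setminus\Om$ as the point $*$. In this way functions on $\hOm$ become functions on $X$.

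\begin{lemma}\label{lem:metric}
There are a bounded, complete and separable metric $\hd$ inducing the topology of $\hOm$, and a continuous function $w\colon\Om\to(0,\infty)$ with $\int_\Om w\,dm<\infty$, such that the following hold.
\begin{enumerate}
\item Every $\hd$-Lipschitz function is Lipschitz on $X$, and every function in $\Lip_c(\Om)$ is $\hd$-Lipschitz.
\item The metrics $d$ and $\hd$ are comparable on every set $\Subset\Om$, and $\hd(x,y)/d(x,y)\to w(x)$ as $y\to x\in\Om$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $c_k>0$ with $\sum_kc_k(1+m(V_k))<\infty$, and for $t\in[0,1]$ put
\[
\vartheta(t):=\sum_{k\ge1}c_k(t-1/k)_+,\qquad\theta(t):=\int_0^t\vartheta(s)\,ds,\qquad w:=\vartheta\circ\psi .
\]
The function $\vartheta$ is continuous, nondecreasing and positive on $(0,1]$, and $\int w\,dm\le\sum_kc_km(V_k)<\infty$. For $z\in\Om$ and $x\in X$ define
\[
\Theta_z(x):=\theta\big((\psi(z)-d(z,x))_+\big).
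\]
Since $(\psi(z)-d(z,x))_+\le\psi(x)$, the function $\Theta_z$ vanishes outside $\Om$. We put $\Theta_z(*):=0$ and
\[
\hd(x,y):=\sup_{z\in\Om}|\Theta_z(x)-\Theta_z(y)| .
\]
Then $\hd(x,*)=\theta(\psi(x))$. For $x\in\Om$ and $y\in X$, the choice $z=x$ and the mean value theorem give
\begin{equation}\label{eq:metric}
\theta(\psi(x))-\theta\big((\psi(x)-d(x,y))_+\big)\le\hd(x,y)\le\max\{w(x),w(y)\}\,d(x,y).
\end{equation}
The left side is at least $\vartheta(\psi(x)/2)\min\{d(x,y),\psi(x)/2\}$. These bounds show that $\hd$ is a bounded separable metric with the right topology, and they imply (1) and (2).

Finally, let $(x_n)$ be a $\hd$-Cauchy sequence. Then $\hd(x_n,*)$ converges. If the limit is $0$, then $x_n\to*$. Otherwise the sequence eventually lies in a set $\{\psi\ge c\}$ with $c>0$. This set is $d$-complete, and the two metrics are comparable on it. So the sequence converges in this case too.
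\end{proof}

\subsection{A stationary measure}

\begin{proof}[Proof of Proposition \ref{prop:flow}]
\emph{Step 1: a linear functional.} Consider the seminorm $N(\omega):=\int_\Om|\omega|\,dm$ on the space of forms for which it is finite. This space contains the forms in \eqref{eq:hyp}. Define
\[
N_\lambda(\omega):=\inf\big\{N\big(\omega-t(f\,d\chi+d\varphi)\big)-t\lambda(\chi):\ t\ge0,\ \chi\in\K,\ \varphi\in\Lip_c(\Om)\big\}.
\]
By \eqref{eq:hyp} and the triangle inequality, $-N\le N_\lambda\le N$. Since $\K$ is convex and $\lambda$ is affine, $N_\lambda$ is sublinear. The Hahn--Banach theorem gives a linear functional $T\le N_\lambda$. Then $T(f\,d\chi+d\varphi)\le-\lambda(\chi)$, and here $\varphi$ ranges over a vector space. Therefore
\begin{equation}\label{eq:T}
|T(\omega)|\le\int_\Om|\omega|\,dm,\qquad T(d\varphi)=0,\qquad\lambda(\chi)\le-T(f\,d\chi)
\end{equation}
for all $\varphi\in\Lip_c(\Om)$ and $\chi\in\K$.

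\emph{Step 2: a cycle.} In this step and the next, $\Lip(b)$ is the Lipschitz constant with respect to $\hd$, while slopes are still taken with respect to $d$. For $\hd$-Lipschitz functions $a,b$ on $\hOm$, put $S(a,b):=T(a\,db)$. Lemma \ref{lem:metric} gives $\lip b\le\Lip(b)\,w$ on $\Om$, so
\begin{equation}\label{eq:mass}
|S(a,b)|\le\Lip(b)\int_\Om|a|\,w\,dm .
\end{equation}
This is property (i) of a current. Property (ii) holds because $|a\,db|=0$ in that case.

We claim that $T(db)=0$. We may assume $b(*)=0$. Let $r:=\hd(\cdot,*)$ and $\zeta_\epsilon:=\min\{1,(r/\epsilon-1)_+\}$. Then $b\zeta_\epsilon\in\Lip_c(\Om)$. Since $|b|\le\Lip(b)\,r$, we get from \eqref{eq:T} that
\[
|T(db)|=\big|T\big(d(b(1-\zeta_\epsilon))\big)\big|\le3\Lip(b)\int_{\{0<r\le2\epsilon\}}w\,dm\xrightarrow{\epsilon\to0}0 .
\]
Applying the claim to $ab$ and using \eqref{eq:leibniz}, we find $S(a,b)=-S(b,a)$. Property (iii) now follows from \eqref{eq:mass} and dominated convergence, because $\hOm$ is bounded. Thus $S$ is a cycle in $(\hOm,\hd)$, and $\|S\|\le wm$.

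\emph{Step 3: the measure.} Let $P$ be as in \eqref{eq:stationary}. By Lemma \ref{lem:metric}, $P$-a.e.\ $\sigma$ is a path with $w(\sigma)|\sigma'|=1$ a.e.\ on $O_\sigma$. Hence
\[
\la\one_E(\sigma)|\sigma'|\,dt\ra=\int_Ew^{-1}\,d\|S\|\le m(E),
\]
which is (1). Apply Lemma \ref{lem:variation} to the restrictions of the paths to $(0,1)$. Together with translation invariance, this gives (2).

Both sides of the identity $T(a\,db)=\la a(\sigma)(b\circ\sigma)'\,dt\ra$ are continuous in $a\in L^1(wm)$, and Lipschitz functions are dense in this space. So the identity holds for all Borel $a\in L^1(wm)$. Take $a=f\one_{\supp\chi}$ and $b=\chi\in\K$. By \eqref{eq:T},
\begin{equation}\label{eq:beforeparts}
\lambda(\chi)\le-\la f(\sigma)(\chi\circ\sigma)'\,dt\ra .
\end{equation}

\emph{Step 4: integration by parts.} Let $F_\sigma:=(\chi f)\circ\sigma$ on $O_\sigma$, and $F_\sigma:=0$ elsewhere. The set $\sigma^{-1}(\supp\chi)$ is closed in $\R$ and contained in $O_\sigma$. Thus for $P$-a.e.\ $\sigma$ we have $F_\sigma\in BV_\loc(\R)$ and
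\[
DF_\sigma=\chi(\sigma)D(f\circ\sigma)+f(\sigma)(\chi\circ\sigma)'\,dt .
\]
By (1) and (2), $\la|DF_\sigma|\ra<\infty$. Take $\xi\in C^1_c(\R)$ with $\int\xi\,dt=1$. Since $\chi f\in L^1(\|S\|)$, Fubini's theorem and \eqref{eq:stationary} give
\[
\la DF_\sigma\ra=\int\!\!\int_\R\xi\,d(DF_\sigma)\,dP=-\int\!\!\int_\R\xi'F_\sigma\,dt\,dP=-\int_\Om\chi f\,d\|S\|\cdot\int_\R\xi'\,dt=0 .
\]
Combined with \eqref{eq:beforeparts}, this proves (3).
\end{proof}

\subsection{Cutting at the boundary}
Let $P$ be given by Proposition \ref{prop:flow}. Let $H$ be the set of paths that visit $*$. It is Borel and translation invariant. We cut the paths in $H$ into their excursions from $*$, which is a standard device for stationary processes. Afterwards we show that the remaining paths can be discarded.

\begin{lemma}\label{lem:cut}
There is a Borel measure $\eta$ on $\Gamma(\Om)$ with $\AT\eta\le m$ such that, for all Borel $a\colon\Om\to[0,\infty]$,
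\[
\int\!\!\int_{(0,1)}a(\gamma)\,dD^\pm(f\circ\gamma)\,d\eta(\gamma)=\la a(\sigma)D^\pm(f\circ\sigma)\ra_H .
\]
\end{lemma}

\begin{proof}
The sets $\{\sigma\in H:\sup\sigma^{-1}(*)\in[k,k+1)\}$, $k\in\Z$, are disjoint and have equal measure. Since $P$ is finite, they are null. The same argument applies to the infimum. Hence for a.e.\ $\sigma\in H$, every component $J$ of $O_\sigma$ is bounded. Let $\sigma_J\in\Gamma(\Om)$ be the restriction $\sigma|_J$, affinely reparametrized on $(0,1)$. For Borel sets $G\subset\Gamma(\Om)$ define
\[
\eta(G):=\int_H\#\{J:\ \inf J\in[0,1),\ \sigma_J\in G\}\,dP(\sigma).
\]
To see that this is a Borel measure, enumerate the rationals and label each component by the first rational that it contains. The endpoints of the component containing a given rational are semicontinuous in $\sigma$. So $\eta$ is a countable sum of Borel images of restrictions of $P$.

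By monotone convergence, we may assume that $a$ is bounded and vanishes outside a set $\Subset\Om$. Let $\tau_\sigma$ be one of the measures $a(\sigma)|\sigma'|\,dt$ and $a(\sigma)D^\pm(f\circ\sigma)$, and define $\tau_\gamma$ likewise for $\gamma\in\Gamma(\Om)$. Then $\la\tau_\sigma\ra<\infty$ and $\tau_{\sigma_J}((0,1))=\tau_\sigma(J)$. For $j,k\in\Z$ put
\[
M(j,k):=\int_H\ \sum_{J:\ \inf J\in[j,j+1)}\tau_\sigma\big(J\cap[k,k+1)\big)\,dP(\sigma).
\]
Translation invariance gives $M(0,k)=M(-k,0)$. Therefore
\[
\int\tau_\gamma((0,1))\,d\eta=\sum_kM(0,k)=\sum_jM(j,0)=\la\tau_\sigma\ra_H .
\]
The first choice of $\tau_\sigma$, together with Proposition \ref{prop:flow}(1), gives $\AT\eta\le m$. The other two choices give the stated identity.
\end{proof}

\begin{lemma}\label{lem:recurrent}
Suppose that $D(f\circ\sigma)\ge0$ for a.e.\ $\sigma\notin H$, or that $\la|D(f\circ\sigma)|\ra_{H^c}<\infty$. Then $\la D(f\circ\sigma)\ra_{H^c}=0$.
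\end{lemma}

\begin{proof}
For a.e.\ $\sigma\notin H$ we have $f\circ\sigma\in BV_\loc(\R)$. Let $Z_t(\sigma)\in\R$ be its essential right limit at $t$, so that $Z_1-Z_0=D(f\circ\sigma)((0,1])$. The functions $Z_0$ and $Z_1$ have the same distribution on $H^c$. Hence their truncations $Z_0^n,Z_1^n$ at $\pm n$ satisfy $\int_{H^c}(Z_1^n-Z_0^n)\,dP=0$. Let $n\to\infty$. In the first case use Fatou's lemma. In the second use dominated convergence, with $|Z_1^n-Z_0^n|\le|Z_1-Z_0|$.
\end{proof}

\section{Duality}\label{sec:duality}

We use the following elementary fact for $p>1$. If $g_0,g_1\in L^p$ are nonnegative, then differentiation at $t=0$ shows that
\begin{equation}\label{eq:firstvar}
\|g_0\|_p\le\|(1-t)g_0+tg_1\|_p\ \text{ for all }t\in[0,1]
\quad\Longrightarrow\quad
\int g_0^p\,d\mu\le\int g_0^{p-1}g_1\,d\mu .
\end{equation}

\subsection{Weak and strong duality}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
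Denote the infimum in \eqref{eq:duality} by $I$. Let $\eta\in\B(\Om)$, $\varphi\in\W^p_c(\Om)$ and $v:=f+\varphi$. Apply Lemma \ref{lem:variation} with the weight $\AT\eta$ if $p>1$, and with the weight $\mu$ if $p=1$. Together with H\"older's inequality, it gives
\[
\int|D(v\circ\gamma)|((0,1))\,d\eta\le e_v(\Om)^{1/p}<\infty .
\]
So $[v]_\gamma$ is defined for $\eta$-a.e.\ $\gamma$ and is integrable, and the same holds for $[f]_\gamma$. As $\gamma$ is complete, $\varphi\circ\gamma$ vanishes near $0$ and $1$. Thus $[v]_\gamma=[f]_\gamma$, and we conclude that $\int[f]_\gamma\,d\eta\le I$.

It remains to find $\eta\in\B(\Om)$ with $\int[f]_\gamma\,d\eta\ge I$. If $I=0$, take $\eta=0$. If $I>0$, we first choose a weight $m$ whose density has $L^q$ norm at most $1$ and which satisfies
\begin{equation}\label{eq:linearized}
I\le\nu_{f+\varphi}(\Om)\qquad\text{for all }\varphi\in\W^p_c(\Om).
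\end{equation}
For $p=1$ the weight $m=\mu$ has these properties. For $p>1$, the set
\[
\{g\in L^p(\Om):g\ge g_{f+\varphi}\text{ a.e. for some }\varphi\in\W^p_c(\Om)\}
\]
is convex. Its closure contains an element $\rho\ge0$ of least norm, and this norm is $I$. Apply \eqref{eq:firstvar} with $g_0=\rho$ and $g_1=g_{f+\varphi}$. This shows that $m:=(\rho/I)^{p-1}\mu$ has the required properties. In both cases $\nu_f(\Om)<\infty$.

Combine \eqref{eq:linearized} with Lemma \ref{lem:competitor} for $V=V_k$, and let $k\to\infty$. We obtain \eqref{eq:hyp} for the affine functional
\[
\lambda(\chi):=I-\int_\Om(1-\chi)\,d\nu_f .
\]
Let $P$ be given by Proposition \ref{prop:flow}. Part (2) of the proposition shows that $\la|D(f\circ\sigma)|\ra\le\nu_f(\Om)<\infty$. Use part (3) with $\chi=\chi_k$, and let $k\to\infty$. Dominated convergence and Lemmas \ref{lem:recurrent} and \ref{lem:cut} give
\[
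I\le\la D(f\circ\sigma)\ra=\la D(f\circ\sigma)\ra_H=\int[f]_\gamma\,d\eta ,
\]
where $\eta$ is the measure from Lemma \ref{lem:cut}. Since $\AT\eta\le m$, we have $\eta\in\B(\Om)$.
\end{proof}

\begin{remark}
For $p>1$, both sides of \eqref{eq:duality} equal a generalized modulus in the sense of \cite{EBS}. Let $b(\gamma)$ be the absolute difference of the limits of $f\circ\gamma$ at its two ends if both are finite, and let $b(\gamma):=0$ otherwise. Put
\[
\Mod_p(\Gamma(\Om),b):=\inf\Big\{\int_\Om\rho^p\,d\mu:\ \rho\ge0\text{ Borel},\ \int_\gamma\rho\,ds\ge b(\gamma)\text{ for all }\gamma\in\Gamma(\Om)\Big\}.
\]
Every upper gradient of $f+\varphi$ is admissible here, and such upper gradients approximate $g_{f+\varphi}$ in $L^p$. Conversely, $\int[f]_\gamma\,d\eta\le\|\rho\|_p$ for admissible $\rho$ and $\eta\in\B(\Om)$. Hence $\Mod_p(\Gamma(\Om),b)=I^p$.
\end{remark}

\subsection{The exponent $p=\infty$}

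\begin{example}\label{ex:infty}
Let $\Om=(0,1)^2\subset\R^2$ and $f(x)=x_1^2-x_2^2$. Then $|\nabla f|<2\sqrt2$ everywhere in $\Om$. The difference quotient of $f$ between the boundary points $(1,1-t)$ and $(1-t,1)$ tends to $2\sqrt2$ as $t\to0$. Since $\Om$ is convex, every Lipschitz function $v$ with the boundary values of $f$ has $\|\nabla v\|_\infty\ge2\sqrt2$. On the other hand, if $\AT\eta=h\,dx$ with $\|h\|_{L^1}\le1$, then
\[
\int[f]_\gamma\,d\eta\le\int_\Om|\nabla f|\,h\,dx<2\sqrt2 .
\]
So for $p=\infty$ no measure in $\B(\Om)$ reaches the infimum in \eqref{eq:duality}.
\end{example}

\section{Gradient curves for $p$-harmonic functions}\label{sec:gradient}

In this section the total energy may be infinite, so Theorem \ref{thm:duality} does not apply. We use Proposition \ref{prop:flow} with a different functional $\lambda$.

\subsection{Minimizers for a weight}

\begin{proposition}\label{prop:equiv}
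Let $m$ be a weight and $u\in\W^p(\Om)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\nu_u(V)\le\nu_{u+\varphi}(V)$ for all open $V\Subset\Om$ and all $\varphi\in\W^p_c(V)$.
\item[(b)] There is a Borel measure $\eta$ on $\Gamma(\Om)$ such that $\AT\eta\le m$, $D(u\circ\gamma)\ge0$ for $\eta$-a.e.\ $\gamma$, and $\nu_u=\int\gamma_\#D(u\circ\gamma)\,d\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (a). Given $\chi\in\K$ and $\varphi\in\Lip_c(\Om)$, choose $k$ with $\supp\chi\cup\supp\varphi\Subset V_k$. By (a) and Lemma \ref{lem:competitor},
\[
\nu_u(V_k)\le\int_{V_k}(1-\chi)\,d\nu_u+\int_\Om|u\,d\chi+d\varphi|\,dm .
\]
Since $\nu_u(V_k)<\infty$, this is \eqref{eq:hyp} for $f=u$ and $\lambda(\chi)=\int\chi\,d\nu_u$. Let $P$ be given by Proposition \ref{prop:flow}. For every $k$,
\[
\int\chi_k\,d\nu_u\le\la\chi_k(\sigma)D(u\circ\sigma)\ra\le\la\chi_k(\sigma)|D(u\circ\sigma)|\ra\le\int\chi_k\,d\nu_u<\infty ,
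\]
so equality holds throughout. It follows that $\la D^-(u\circ\sigma)\ra=0$. By translation invariance, $D(u\circ\sigma)\ge0$ on $O_\sigma$ for a.e.\ $\sigma$. The measure $E\mapsto\la\one_E(\sigma)D(u\circ\sigma)\ra$ is at most $\nu_u$, and it gives each $\chi_k$ the same finite integral as $\nu_u$ does. Hence it equals $\nu_u$. By Lemma \ref{lem:recurrent}, the paths outside $H$ contribute nothing to it. So the measure $\eta$ from Lemma \ref{lem:cut} satisfies (b).

Assume (b). Let $V\Subset\Om$ be open, let $\varphi\in\W^p_c(V)$ vanish outside the closed set $K\Subset V$, and put $v:=u+\varphi$. Choose $\chi\in\K$ with $\supp\chi\subset V$ and $\chi=1$ on a neighborhood of $K$. For $\gamma\in\Gamma(\Om)$, the function $\chi\circ\gamma$ is Lipschitz with compact support in $(0,1)$, and its derivative vanishes wherever $u\circ\gamma\ne v\circ\gamma$. Thus for $\eta$-a.e.\ $\gamma$,
\[
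\int\chi(\gamma)\,dD(u\circ\gamma)=-\int_0^1u(\gamma)(\chi\circ\gamma)'\,dt=-\int_0^1v(\gamma)(\chi\circ\gamma)'\,dt=\int\chi(\gamma)\,dD(v\circ\gamma).
\]
Integrating in $\eta$ and applying Lemma \ref{lem:variation} to $v$, we get $\int\chi\,d\nu_u\le\int\chi\,d\nu_v$. The measures $\nu_u$ and $\nu_v$ agree on the open set $\Om\setminus K$, so $\int_V(1-\chi)\,d\nu_u=\int_V(1-\chi)\,d\nu_v$. Adding these two relations gives (a).
\end{proof}

\subsection{Conclusion}
Theorem \ref{thm:bv} is the case $p=1$ of Proposition \ref{prop:equiv}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use the weight $m:=g_u^{p-1}\mu$. Condition (a) of Proposition \ref{prop:equiv} then reads
\[
\int_Vg_u^p\,d\mu\le\int_Vg_u^{p-1}g_{u+\varphi}\,d\mu .
\]
By H\"older's inequality, this implies that $u$ is $p$-harmonic. Conversely, if $u$ is $p$-harmonic, then (a) follows from \eqref{eq:firstvar} and the inequality $g_{u+t\varphi}\le(1-t)g_u+tg_{u+\varphi}$. So $u$ is $p$-harmonic if and only if (b) holds.

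Properties (1) and (2) clearly imply (b). If $\eta$ satisfies (b), then Lemma \ref{lem:variation} gives, for every $k$,
\[
\nu_u(V_k)=\int\!\!\int_0^1\one_{V_k}(\gamma)(u\circ\gamma)'\,dt\,d\eta
\le\int\!\!\int_\gamma\one_{V_k}g_u\,ds\,d\eta
=\int_{V_k}g_u\,d(\AT\eta)\le\int_{V_k}g_u\,dm=\nu_u(V_k)<\infty .
\]
Equality in the first inequality gives (1). Equality in the second gives $\AT\eta=m$ on $\{g_u>0\}$. Both measures vanish on $\{g_u=0\}$, so (2) holds.

We turn to the remaining claims. The barycenter is finite on each $V_k$, so $\eta$ is $\sigma$-finite. Since $\AT\eta(\{g_u=0\})=0$, we have $(u\circ\gamma)'>0$ a.e.\ along $\eta$-a.e.\ curve. The energy identity is the equality of the total masses of the two sides of $\nu_u=\int\gamma_\#D(u\circ\gamma)\,d\eta$.

Finally, take a Borel set $G\subset\Gamma(\Om)$ of gradient curves whose complement is $\eta$-null. The union of the images of the curves in $G$ is analytic, and hence $\mu$-measurable. Every Borel set $E\subset\Om$ that is disjoint from this union satisfies $\int_Eg_u^{p-1}\,d\mu=\AT\eta(E)=0$. So the union contains almost all of $\{g_u>0\}$.
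\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bounded}]
We have $\int\ell(\gamma)\,d\eta=\int_\Om g_u^{p-1}\,d\mu<\infty$. So a.e.\ curve has finite length and, $X$ being complete, extends continuously to $[0,1]$. The function $\psi$ vanishes at its endpoints, which therefore lie on $\partial\Om$.

Choose $\rho\in L^p(\overline\Om)$ with infinite integral over every curve in $\overline\Om$ along which $u$ is not absolutely continuous. Since $\int\!\int_\gamma\rho\,ds\,d\eta=\int_\Om\rho\,g_u^{p-1}\,d\mu<\infty$, the function $u\circ\gamma$ is continuous on $[0,1]$ for a.e.\ $\gamma$. Thus $[u]_\gamma=u(\gamma(1))-u(\gamma(0))$, and $\gamma$ is injective because $u\circ\gamma$ is strictly increasing. The identities now follow from Theorem \ref{thm:main}.
\end{proof}

\subsection{Entire functions on parabolic spaces}
Let $1<p<\infty$. The space $X$ is \emph{$p$-parabolic} if there are functions $\zeta_k\in N^{1,p}(X)$ with bounded support such that $\zeta_k=1$ on $B(x_0,k)$ and $\|g_{\zeta_k}\|_p\to0$. An example is $\R^n$ with $p\ge n$.

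\begin{corollary}\label{cor:gross}
Let $X$ be complete and $p$-parabolic, let $u$ be $p$-harmonic in $X$, and let $\eta$ be as in Theorem \ref{thm:main}. Then $u$ maps $\eta$-a.e.\ curve onto $\R$. Consequently, the image of $g_u^p\mu$ under $u$ is $\eta(\Gamma(X))$ times Lebesgue measure.
\end{corollary}

\begin{proof}
Suppose that $u$ is bounded above along a set of curves of positive measure. Then there are $R,M<\infty$ and a Borel set $G$ with $0<\eta(G)<\infty$ such that, for $\gamma\in G$,
\[
\gamma(1/2)\in B(x_0,R)\qquad\text{and}\qquad\int_{\gamma|_{(1/2,1)}}g_u\,ds\le M .
\]
Restrict the curves of $G$ to $(1/2,1)$, and let $h\mu$ be the barycenter of the resulting measure. Then $h\le g_u^{p-1}$, so
\[
\int h^q\,d\mu\le\int hg_u\,d\mu\le M\eta(G)<\infty .
\]
For $k>R$, the function $\zeta_k$ goes from $1$ to $0$ along each of the restricted curves. Lemma \ref{lem:variation} gives $\eta(G)\le\|g_{\zeta_k}\|_p\|h\|_q\to0$, a contradiction. The other end is treated in the same way. For the last claim, change variables along each curve in the formula
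\[
\int_{u^{-1}(E)}g_u^p\,d\mu=\int\!\!\int_0^1\one_E(u\circ\gamma)\,(u\circ\gamma)'\,dt\,d\eta,\qquad E\subset\R\text{ Borel}. \qedhere
\]
\end{proof}

\section{Failure in noncomplete spaces}\label{sec:counter}

We remove from the plane a set that meets every horizontal segment, but misses almost every line in a dense set of directions. The Sobolev energy does not notice the removal, while all gradient curves of $x_1$ are destroyed.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $(v_j)$ be a dense sequence in the unit circle that contains no horizontal vector. Let $\pi_j\colon\R^2\to\R$ be a nonzero linear map with $\pi_j(v_j)=0$. Fix a dense $G_\delta$ set $Z\subset\R$ of measure zero, and put
\[
X:=\bigcup_{j=1}^\infty\pi_j^{-1}(\R\setminus Z).
\]
This set is $\sigma$-compact, and for each $j$ it contains almost every line parallel to $v_j$. In particular it has full measure, so Lebesgue measure is doubling on $X$.

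Let $U\subset\R^2$ be an open disc, and let $f\in L^1(U\cap X)$ have an upper gradient $g\in L^1(U\cap X)$. Then $f$ is absolutely continuous on almost every chord of $U$ parallel to $v_j$, with derivative bounded by $g$. So the distributional derivative $\partial_{v_j}f$ is a function, and $|\partial_{v_j}f|\le g$ a.e. The vectors $v_j$ span $\R^2$ and are dense in the circle. Hence
\begin{equation}\label{eq:euclid}
f\in W^{1,1}(U)\qquad\text{and}\qquad|\nabla f|\le g\ \text{ a.e. in }U.
\end{equation}
The Euclidean Poincar\'e inequality now shows that $X$ supports a $1$-Poincar\'e inequality. Approximating $g_f$ in $L^p$ by upper gradients, we also obtain $|\nabla f|\le g_f$ a.e.\ for $f\in N^{1,p}(U\cap X)$.

The function $u(x)=x_1$ is $1$-Lipschitz, so it follows that $g_u=1$. Let $\varphi\in N^{1,p}(X)$ have bounded support, and let $U$ be a disc that contains this support compactly. By \eqref{eq:euclid}, $\varphi\in W^{1,p}_0(U)$, and so $\int_U\nabla\varphi\,dx=0$. Jensen's inequality gives
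\[
\int_{U\cap X}g_{u+\varphi}^p\,dx\ge\int_U|(1,0)+\nabla\varphi|^p\,dx\ge|U|=\int_{U\cap X}g_u^p\,dx .
\]
Since $g_{u+\varphi}=g_u$ a.e.\ outside the support of $\varphi$, the function $u$ is $p$-harmonic in $X$.

Along a gradient curve of $u$, the increment of $x_1$ equals the length. So the image of a nonconstant gradient curve contains a nondegenerate closed horizontal segment $L$. Each $\pi_j$ is affine and nonconstant on $L$, so $L\cap\pi_j^{-1}(Z)$ is a dense $G_\delta$ subset of $L$. By Baire's theorem these sets have a common point, and this point does not belong to $X$. Therefore $X$ contains no nonconstant gradient curve of $u$.
\end{proof}

\begin{remark}
Choosing another representative $g$ of $g_u$ does not help. By the proof above, every nonconstant gradient curve for $g$ spends positive length in the null set $\{g\ne1\}$. So no nonzero measure with absolutely continuous barycenter is concentrated on such curves. Thus both Theorem \ref{thm:main} and \cite[Theorem 1.1]{EBS} are false without completeness.
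\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} L. Ambrosio and S. Di Marino, \emph{Equivalent definitions of $BV$ space and of total variation on metric measure spaces}, J. Funct. Anal. \textbf{266} (2014), 4150--4188.

\bibitem{ADS} L. Ambrosio, S. Di Marino and G. Savar\'e, \emph{On the duality between $p$-modulus and probability measures}, J. Eur. Math. Soc. \textbf{17} (2015), 1817--1853.

\bibitem{AILP} L. Ambrosio, T. Ikonen, D. Lu\v ci\'c and E. Pasqualetto, \emph{Metric Sobolev spaces II: dual energies and divergence measures}, arXiv:2510.12424.

\bibitem{AK} L. Ambrosio and B. Kirchheim, \emph{Currents in metric spaces}, Acta Math. \textbf{185} (2000), 1--80.

\bibitem{ARV} L. Ambrosio, F. Renzi and F. Vitillaro, \emph{The superposition principle for local $1$-dimensional currents}, arXiv:2503.18157.

\bibitem{Ba} A. Backus, \emph{The max flow/min cut theorem for currents and laminations}, arXiv:2501.00974.

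\bibitem{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS Tracts in Mathematics, vol. 17, European Mathematical Society, Z\"urich, 2011.

\bibitem{EBS} S. Eriksson-Bique and S. Sarsa, \emph{Duality for the gradient of a $p$-harmonic function and the existence of gradient curves}, arXiv:2502.01301.

\bibitem{Fe} H. Federer, \emph{Real flat chains, cochains and variational problems}, Indiana Univ. Math. J. \textbf{24} (1974), 351--407.

\bibitem{GM} N. Gigli and A. Mondino, \emph{A PDE approach to nonlinear potential theory in metric measure spaces}, J. Math. Pures Appl. \textbf{100} (2013), 505--534.

\bibitem{GoM} W. G\'orny and J. M. Maz\'on, \emph{The Anzellotti--Gauss--Green formula and least gradient functions in metric measure spaces}, arXiv:2105.00432.

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam and J. T. Tyson, \emph{Sobolev spaces on metric measure spaces}, New Mathematical Monographs, vol. 27, Cambridge University Press, 2015.

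\bibitem{Mi} M. Miranda, Jr., \emph{Functions of bounded variation on ``good'' metric spaces}, J. Math. Pures Appl. \textbf{82} (2003), 975--1004.

\bibitem{Oh} M. Ohtsuka, \emph{Th\'eor\`emes \'etoil\'es de Gross et leurs applications}, Ann. Inst. Fourier \textbf{5} (1954), 1--28.

\bibitem{PS1} E. Paolini and E. Stepanov, \emph{Decomposition of acyclic normal currents in a metric space}, J. Funct. Anal. \textbf{262} (2012), 3358--3390.

\bibitem{PS2} E. Paolini and E. Stepanov, \emph{Structure of metric cycles and normal one-dimensional currents}, J. Funct. Anal. \textbf{264} (2013), 1269--1295; arXiv:1303.5667.

\bibitem{Sm} S. K. Smirnov, \emph{Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows}, St. Petersburg Math. J. \textbf{5} (1994), 841--867.

\bibitem{St} G. Strang, \emph{Maximal flow through a domain}, Math. Programming \textbf{26} (1983), 123--143.

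\end{thebibliography}
\end{document}
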